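\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\FDiff}{\widehat{\mathsf{Diff}}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Surface groups and square roots of germs]
{Surface groups and square roots of germs of analytic diffeomorphisms}
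\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that surface groups embed in the group of germs of
real analytic diffeomorphisms of the line. It applies to every closed surface
except the Klein bottle, for which no embedding exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Write $\Diff(\R,0)$ for the group of convergent power series
\[
f(z)=u_1z+u_2z^2+u_3z^3+\cdots,\qquad u_n\in\R,\quad u_1\neq 0,
\]
under composition, and $\Diff(\CC,0)$ for its analogue with complex
coefficients. Products and powers of diffeomorphisms are always compositions.
Answering a question of Ghys, Cantat, Cerveau, Guirardel and Souto proved that
$\Diff(\R,0)$ contains the fundamental groups of all closed orientable
surfaces, and of all closed non-orientable surfaces of genus at least $4$
(see \cite[Theorem~A]{CCGS}). The purpose of this note is a simpler proof of
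their theorem, in the following slightly stronger form.

\begin{thmA}
If $S$ is a closed connected surface other than the Klein bottle, then
$\pi_1(S)$ is isomorphic to a subgroup of $\Diff(\R,0)$, hence of
$\Diff(\CC,0)$.
\end{thmA}

The non-orientable surface of genus $3$, which is left aside in \cite{CCGS},
is covered by every closed surface of negative Euler characteristic. So the
whole proof is about a single group, its fundamental group
\begin{equation}\label{eq:N3}
N_3=\langle a,b,c \mid a^2b^2=c^2\rangle .
\end{equation}
To embed it, we take two generic germs and extract a square root.

\begin{thmB}
Let $f=\sum_{n\geq1}u_nz^n$ and $g=\sum_{n\geq1}v_nz^n$ be elements of
$\Diff(\R,0)$. Assume that $u_1,v_1,u_2,v_2,\ldots$ are algebraically
independent over $\Q$, and that $\lambda=u_1v_1$ satisfies $0<\lambda<1$.
Then there is a unique $h\in\Diff(\R,0)$ with $h^2=f^2g^2$ and
$h'(0)=\lambda$, and the morphism
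\[
\Phi\colon N_3\to\Diff(\R,0),\qquad a\mapsto f,\quad b\mapsto g,\quad c\mapsto h,
\]
is injective.
\end{thmB}

\subsection{Free quotients}
The three proofs in \cite{CCGS} follow the method of Breuillard, Gelander,
Souto and Storm \cite{BGSS}: elements of a surface group are detected in free
quotients, and these free groups are then embedded in the target. The
simplest of the three requires free subgroups of $\Diff(\R,0)$ with control on
the derivatives, Baumslag's lemma on products of large powers
\cite{Baumslag62}, the Koenigs linearization theorem, and a Baire argument.
It also requires an analysis of iterated Dehn twists, which is different for
orientable surfaces, for non-orientable surfaces of even genus, and for those
of odd genus. Brudnyi \cite{Brudnyi} independently used large powers to embed
all finitely generated fully residually free groups in the group of formal
diffeomorphisms.

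These arguments do not reach $N_3$, because all its free quotients are cyclic
(see \cite{Lyndon} and \cite[Remark~4.2]{CCGS}). Of the tools just listed we
keep only the theorem of Koenigs, whose short proof is recalled below.

\subsection{M\"obius transformations}
We detect the elements of $N_3$ by means of a hyperbolic structure on the
surface, which gives a faithful action of $N_3$ by M\"obius transformations.
This action has no fixed point, so we have to create one.

First, we join the action to the trivial one by a path with parameter $t$,
and we expand in powers of $t$. Each coefficient in the expansion of an
element $w\in N_3$ is a polynomial in $z$, whose value at a point $x$ depends
only on finite jets at $x$ of the coefficients of $a$ and $b$. Then we modify
$a$ and $b$, keeping these jets at some $x\neq 0$, so that they fix the
origin. This gives a representation by formal diffeomorphisms in which $w$
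survives. That representation is a specialization of $\Phi$, so
$\Phi(w)\neq\Id$.

Several ideas in this outline are borrowed. Solving the surface relation for
one generator by the theorem of Koenigs, giving algebraically independent
coefficients to the others, and specializing them, is the scheme of
\cite[\S\S 6 and 7.3]{CCGS}. The component of the trivial representation in
a representation variety already plays a role in \cite{BGSS} and
\cite[\S 1.3]{CCGS}. Groups obtained by adjoining a root to a free group were
studied by Baumslag \cite{Baumslag68} through groups of power series with
unique roots; see also \cite{Jaikin}. Finally, the argument with jets is a
group version of a familiar remark: identities between vector fields on the
line, as studied for instance in \cite{KOU}, are identities between
differential polynomials. The contribution of this note is to use that remark
to pass from a M\"obius action to an action with a fixed point.

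\subsection{Organisation}
Section~\ref{sec:roots} constructs $\Phi$, and Section~\ref{sec:deformations}
explains how to create a fixed point. Theorems~A and~B are proved in
Section~\ref{sec:embedding}. Apart from the elementary topology and geometry
of surfaces, these sections use no outside result.
Section~\ref{sec:complements}, which is not needed for the proofs, deals with
the Klein bottle and with other fields.

\section{Germs of diffeomorphisms and their square roots}\label{sec:roots}

\subsection{Square roots}
For a commutative ring $R$, let $\FDiff(R,0)$ be the group of
\textbf{formal diffeomorphisms} over $R$, that is, of series
$r_1z+r_2z^2+\cdots\in R[[z]]$ with $r_1$ invertible. Such a series is
\textbf{tangent to the identity} if $r_1=1$. A ring morphism
$\sigma\colon R\to R'$, applied to the coefficients, gives a group morphism
$\sigma_*\colon\FDiff(R,0)\to\FDiff(R',0)$. The next lemma is classical.

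\begin{lem}\label{lem:root}
Let $\lambda\in R$ be such that $\lambda$ and all the $1+\lambda^n$,
$n\geq1$, are invertible. Let $\varphi=\lambda^2z+\cdots$ be an element of
$\FDiff(R,0)$.
\begin{enumerate}
\item There is a unique $h=\lambda z+\cdots$ in $\FDiff(R,0)$ such that
$h^2=\varphi$.
\item If $R=\R$, $0<\lambda<1$, and $\varphi$ converges, then $h$ converges.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=\lambda z+\sum_{n\geq2}h_nz^n$. For $n\geq 2$, the coefficient of
$z^n$ in $h\circ h$ is the sum of $\lambda(1+\lambda^{n-1})h_n$ and of a
polynomial in $\lambda,h_2,\ldots,h_{n-1}$. So the equation $h^2=\varphi$ can
be solved for $h_2,h_3,\ldots$ in turn, in exactly one way.

For the second assertion we recall the argument of Koenigs (see
\cite[\S 8]{Milnor}). Fix $\nu$ with $\lambda^2<\nu<\lambda$. On a small
complex disk centered at $0$ we have $|\varphi(z)|\leq\nu|z|$ and
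$|\varphi(z)-\lambda^2z|\leq K|z|^2$ for some $K$. The functions
$k_n(z)=\lambda^{-2n}\varphi^n(z)$ therefore satisfy
\[
|k_{n+1}(z)-k_n(z)|\leq K\lambda^{-2}(\nu/\lambda)^{2n}|z|^2 ,
\]
and they converge uniformly to some $k\in\Diff(\R,0)$ with $k'(0)=1$ and
$k\circ\varphi=\lambda^2k$. The germ $z\mapsto k^{-1}(\lambda k(z))$ is a
square root of $\varphi$ with derivative $\lambda$, so it is equal to $h$.
\end{proof}

\subsection{The generic representation}\label{par:generic}
Let $f$, $g$ and $\lambda$ be as in Theorem~B. Applied to $\varphi=f^2g^2$,
Lemma~\ref{lem:root} gives the existence and uniqueness of $h$, hence the
morphism $\Phi\colon N_3\to\Diff(\R,0)$. Consider the subring
\[
\Lambda=\Q\bigl[\,\lambda^{-1},\ u_n,\ v_n,\ (1+\lambda^n)^{-1}\ ;\ n\geq1\,\bigr]
\]
of $\R$. The series $f$ and $g$ belong to $\FDiff(\Lambda,0)$. So does $h$,
by existence over $\Lambda$ and uniqueness over $\R$ in
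Lemma~\ref{lem:root}(1). Thus $\Phi$ takes its values in $\FDiff(\Lambda,0)$.

\begin{lem}\label{lem:specialization}
Let $R$ be a commutative $\Q$-algebra, and let
$\rho\colon N_3\to\FDiff(R,0)$ be a morphism whose values are tangent to the
identity. If $\rho(w)\neq\Id$, then $\Phi(w)\neq\Id$.
\end{lem}

\begin{proof}
By algebraic independence, there is a morphism of $\Q$-algebras
\[
\sigma\colon\Q[u_1,v_1,u_2,v_2,\ldots]\to R
\]
sending $u_n$ and $v_n$ to the $n$-th coefficients of $\rho(a)$ and
$\rho(b)$. Since $\sigma(\lambda)=1$ and $\sigma(1+\lambda^n)=2$ are
invertible, $\sigma$ extends to $\Lambda$. We have $\sigma_*f=\rho(a)$ and
$\sigma_*g=\rho(b)$. The series $\sigma_*h$ and $\rho(c)$ are tangent to the
identity and have the same square, so they are equal by
Lemma~\ref{lem:root}(1). Hence $\rho=\sigma_*\circ\Phi$.
\end{proof}

\section{Deformations of the identity}\label{sec:deformations}

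\subsection{Local operations}
Let $\cG\subset\R[z][[t]]$ be the set of formal series
\[
F=z+F_1(z)\,t+F_2(z)\,t^2+\cdots,\qquad F_n\in\R[z].
\]
We think of $F$ as a deformation of the identity map of the line, with
parameter $t$; it need not fix the origin. Substitution in the variable $z$,
\[
F\circ G=G+\sum_{n\geq1}F_n(G)\,t^n,
\]
is an associative law on $\cG$, with neutral element $\Id=z$. Let $\cG_0$ be
the set of $F\in\cG$ such that $z^2$ divides every $F_n$.

A map $\Psi\colon\cG^r\to\cG$ will be called \textbf{local} if, for each $n$,
the coefficient $\Psi(F,G,\ldots)_n$ is given by a fixed polynomial in
finitely many of the derivatives $F_i^{(k)},G_i^{(k)},\ldots$, where
$i\geq1$ and $k\geq0$. By the Leibniz rule, substituting local maps into a
local map gives a local map.

\begin{lem}\label{lem:local}
The set $\cG$ is a group in which every element has a unique square root.
Composition, inversion and the square root are local maps, and they
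preserve~$\cG_0$.
\end{lem}

\begin{proof}
Taylor's formula reads
\[
F_i(G)=F_i+\sum_{k\geq1}\frac{F_i^{(k)}}{k!}\,\bigl(G_1t+G_2t^2+\cdots\bigr)^k .
\]
Consequently
\begin{equation}\label{eq:taylor}
(F\circ G)_n=F_n+G_n+P_n(F,G),
\end{equation}
where $P_n(F,G)$ is a fixed polynomial in the $F_i^{(k)}$ and the $G_j$ with
$i,j,k<n$, each monomial of which contains a factor $G_j$. In particular,
composition is local. The equations $F\circ G=\Id$ and $H\circ H=F$ amount to
\begin{equation}\label{eq:recursion}
G_n=-F_n-P_n(F,G)\qquad\text{and}\qquad 2H_n=F_n-P_n(H,H)
\end{equation}
for all $n\geq 1$. By induction on $n$, they have unique solutions $G$ and
$H$, and these are local functions of $F$. As every element has a right
inverse, $\cG$ is a group. Finally, $z^2$ divides $P_n(F,G)$ as soon as it
divides $G_1,\ldots,G_{n-1}$. So \eqref{eq:taylor}, \eqref{eq:recursion} and
the same induction show that the three operations preserve $\cG_0$.
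\end{proof}

Ordering the terms of a series by powers of $z$ rather than by powers of $t$,
we identify $\cG_0$ with a subgroup of $\FDiff(\R[[t]],0)$ whose elements are
tangent to the identity. Indeed, in both groups the law is substitution for
$z$ in the ring $\R[[t,z]]$.

\subsection{Creating a fixed point}

\begin{pro}\label{pro:cutoff}
Let $w\in N_3$, and let $\rho\colon N_3\to\cG$ be a morphism with
$\rho(w)\neq\Id$. Then there is a morphism $\rho_0\colon N_3\to\cG_0$ with
$\rho_0(w)\neq\Id$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:local}, for all $F,G\in\cG$ there is a unique morphism
$\rho_{F,G}\colon N_3\to\cG$ sending $a$ to $F$ and $b$ to $G$. Moreover, the
map $(F,G)\mapsto\rho_{F,G}(w)$ is local, and $\rho_{F,G}$ takes its values in
$\cG_0$ if $F$ and $G$ are in $\cG_0$.

Now write $\rho=\rho_{F,G}$. Choose $n\geq1$ such that the polynomial
$\rho(w)_n$ is not zero, and a real number $x\neq0$ at which it does not
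vanish. Let $m\geq 1$ exceed the orders of all the derivatives that occur in
the local expression of this coefficient. Set
\[
\chi(z)=1-\Bigl(1-\frac{z^2}{x^2}\Bigr)^m,
\]
and
\[
\widetilde F=z+\sum_{i\geq1}\chi F_i\,t^i,\qquad
\widetilde G=z+\sum_{i\geq1}\chi G_i\,t^i .
\]
Since $z^2$ divides $\chi$, the morphism
$\rho_0=\rho_{\widetilde F,\widetilde G}$ takes its values in $\cG_0$. Since
$(z-x)^m$ divides $\chi-1$, the polynomials $\chi F_i$ and $\chi G_i$ have the
same derivatives of orders $0,\ldots,m-1$ at $x$ as $F_i$ and $G_i$. Therefore
\[
\rho_0(w)_n(x)=\rho(w)_n(x)\neq0. \qedhere
\]
\end{proof}

\section{Embedding surface groups}\label{sec:embedding}

\subsection{A hyperbolic structure}
Square roots of M\"obius transformations are given by an explicit formula. If
$M$ is a $2\times2$ matrix with $\det M=\delta^2$, then
\begin{equation}\label{eq:CH}
(M+\delta I)^2=(\tr M+2\delta)\,M,\qquad
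\det(M+\delta I)=\delta\,(\tr M+2\delta);
\end{equation}
the first equality is the Cayley--Hamilton theorem. For $M=A^2B^2$ there are
two choices, $\delta=\pm\det(AB)$. We shall need the plus sign, because it is
the one that gives an invertible matrix when $A=B=I$.

\begin{lem}\label{lem:hyperbolic}
There are $A,B\in\GL_2(\R)$ such that
\[
a\mapsto A,\qquad b\mapsto B,\qquad c\mapsto A^2B^2+\det(AB)\,I
\]
defines an injective morphism $N_3\to\PGL_2(\R)$.
\end{lem}

\begin{proof}
We use the standard construction of hyperbolic surfaces from right-angled
hexagons, and the fact that the holonomy representation of a closed hyperbolic
surface is faithful (see \cite[Chapters 8 and 9]{Ratcliffe}). The group
$\PGL_2(\R)$ is the isometry group of the upper half-plane $\Hyp$; a matrix of
negative determinant acts through $\bar z$ and reverses the orientation. The
reflection in the half-circle $L_x$ of center $x\in\R$ and radius $1$ is
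$z\mapsto x+1/(\bar z-x)$. Its matrix is
\[
R_x=\begin{pmatrix}x&1-x^2\\1&-x\end{pmatrix},\qquad\text{with}\quad
\det R_x=-1,\quad \tr(R_xR_y)=2-(x-y)^2 .
\]

The geodesics $L_{-3}$, $L_0$, $L_3$ bound disjoint closed half-disks, so
with their three common perpendiculars they enclose a right-angled hexagon.
Doubling it along the sides contained in the $L_x$, we get a pair of pants
with geodesic boundary. Its fundamental group is freely generated by two
boundary loops, whose product is the third one, and the holonomies of these
three loops are
\[
X=R_{-3}R_0,\qquad Y=R_0R_3,\qquad XY=R_{-3}R_3 .
\]
These matrices have determinant $1$, and traces $-7$, $-7$ and $-34$.

On each boundary circle, identify every point with the opposite one. The
result is a closed hyperbolic surface, a sphere with three cross-caps. By van
Kampen's theorem, its fundamental group has the presentation \eqref{eq:N3},
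where $a$, $b$, $c$ are one-sided loops whose squares are the three boundary
loops. Its holonomy is thus an embedding of $N_3$ in $\PGL_2(\R)$ that maps
$a$, $b$, $c$ to orientation-reversing square roots of $X$, $Y$, $XY$.

A hyperbolic translation has only one such root, the glide reflection with the
same axis and half the displacement. By \eqref{eq:CH} with $\delta=1$, the
three roots are represented by
\[
A=X+I,\qquad B=Y+I,\qquad XY+I,
\]
since these matrices have negative determinants, namely $-5$, $-5$ and $-32$.
Finally $A^2=-5X$ and $B^2=-5Y$, so that $A^2B^2+\det(AB)\,I=25\,(XY+I)$.
\end{proof}

\subsection{A path to the trivial representation}

\begin{pro}\label{pro:mobius}
The group $N_3$ embeds in $\cG$.
\end{pro}

\begin{proof}
Let $\cO\subset\R(t)$ be the ring of rational functions with no pole at $0$ or
at $1$; Taylor expansion at $0$ embeds it in $\R[[t]]$. Let $\cM$ be the group
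of matrices in $\GL_2(\cO)$ whose value at $t=0$ is scalar. For
$M=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ in $\cM$ we have
$q(0)=r(0)=0$ and $p(0)=s(0)\neq0$. So $rz+s$ is invertible in $\R[z][[t]]$,
and
\[
[M]=\frac{pz+q}{rz+s}
\]
is an element of $\cG$. The map $M\mapsto[M]$ is a morphism $\cM\to\cG$, and
its kernel is the group of scalar matrices.

With $A$ and $B$ as in Lemma~\ref{lem:hyperbolic}, set
\[
A_t=(1-t)I+tA,\qquad B_t=(1-t)I+tB,\qquad C_t=A_t^2B_t^2+\det(A_tB_t)\,I .
\]
At $t=0$ these matrices are $I$, $I$ and $2I$; at $t=1$ they are the three
matrices of the lemma. Hence they belong to $\cM$. By \eqref{eq:CH}, $C_t^2$
is a scalar multiple of $A_t^2B_t^2$, so there is a morphism
$\rho\colon N_3\to\cG$ sending $a$, $b$, $c$ to $[A_t]$, $[B_t]$, $[C_t]$. If
$w$ is a word in $a$, $b$, $c$ and their inverses such that $\rho(w)=\Id$,
then the matrix $w(A_t,B_t,C_t)$ is scalar. Evaluating at $t=1$, we deduce
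from Lemma~\ref{lem:hyperbolic} that $w=1$ in $N_3$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~B]
The germ $h$ and the morphism $\Phi$ were constructed in
Section~\ref{par:generic}. Let $w\in N_3\setminus\{1\}$.
Propositions~\ref{pro:mobius} and~\ref{pro:cutoff} provide a morphism
\[
\rho_0\colon N_3\to\cG_0\subset\FDiff(\R[[t]],0)
\]
with $\rho_0(w)\neq\Id$. Its values are tangent to the identity, so
$\Phi(w)\neq\Id$ by Lemma~\ref{lem:specialization}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Choose $u_1,v_1,u_2,v_2,\ldots$ successively in the interval $(0,1)$, each
one transcendental over the countable field generated by the previous ones.
The series $f=\sum u_nz^n$ and $g=\sum v_nz^n$ converge for $|z|<1$ and
satisfy the hypotheses of Theorem~B. So $N_3$ embeds in $\Diff(\R,0)$.

The non-orientable surface of genus $3$ is a torus with one cross-cap. A
covering of the torus of degree $d\geq1$ induces a covering of this surface by
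a torus with $d$ cross-caps, which is the non-orientable surface of genus
$d+2$. The orientation covering of the latter is the orientable surface of
genus $d+1$. Thus $N_3$ contains the fundamental group of every closed surface
of negative Euler characteristic.

There remain the sphere, the projective plane and the torus. Their groups are
realized by $\{\Id\}$, by $\{\pm z\}$, and by the group generated by $2z$ and
$3z$.
\end{proof}

\section{Complements and a question}\label{sec:complements}

\subsection{The Klein bottle}
A standard computation with leading terms shows that the exception in
Theorem~A is necessary.

\begin{pro}
The group $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$ of the Klein bottle does
not embed in $\FDiff(\CC,0)$.
\end{pro}

\begin{proof}
Suppose that it does, and set $\mu=x'(0)$. The relation gives $y'(0)^2=1$.
As the group is torsion free, $y^2=z+\alpha z^{k+1}+\cdots$ for some $k\geq1$
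and $\alpha\neq0$. Conjugation by $x$ multiplies $\alpha$ by $\mu^{-k}$ and
inverts $y^2$, so $\mu^k=-1$. It follows that
$x^{2k}=z+\beta z^{l+1}+\cdots$ for some $l\geq1$ and $\beta\neq0$. This
element is central. Since it commutes with $x$, we have $\mu^l=1$. Since it
commutes with $y^2$, and
\[
y^2\circ x^{2k}-x^{2k}\circ y^2=(k-l)\,\alpha\beta\,z^{k+l+1}+\cdots,
\]
we have $l=k$, a contradiction.
\end{proof}

\subsection{Other fields}
Let $\bfk$ be a field of characteristic $0$ which is complete for a
non-trivial absolute value, and let $\Diff(\bfk,0)$ be the group of convergent
elements of $\FDiff(\bfk,0)$. The open unit ball of $\bfk$ is uncountable, so
there is an injective morphism $\sigma\colon\Lambda\to\bfk$ that maps all the
$u_n$ and $v_n$ into this ball. Then $\sigma_*\circ\Phi$ is injective, and
$\sigma_*f$ and $\sigma_*g$ converge. The theorem of Koenigs holds over $\bfk$
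(see \cite[Theorem~1]{HY} for the non-archimedean case): every
$\varphi\in\Diff(\bfk,0)$ with $|\varphi'(0)|\neq1$ is conjugate in
$\Diff(\bfk,0)$ to its linear part. As in Lemma~\ref{lem:root}, it follows
that $\sigma_*h$ converges. So $N_3$ embeds in $\Diff(\bfk,0)$.

This transfer says nothing about fields of positive characteristic. For such
fields, orientable surfaces and non-orientable surfaces of genus at least $4$
are treated in \cite[\S 4.3]{CCGS}.

\medskip

\noindent\textbf{Question.--} Does $N_3$ embed in $\Diff(\bfk,0)$ when $\bfk$
has positive characteristic, and in particular when it has characteristic $2$?

\end{document}
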